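\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\supp}{\operatorname{spt}}

\begin{document}

\title{A short proof of regularity for density patches in infinite
Prandtl number convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grayer proved that the boundary of a density patch in the planar
transport-Stokes system remains $C^{k+\mu}$ for all time, where
$k\in\{0,1,2\}$ and $\mu\in(0,1)$. We give a short, self-contained proof
which covers every $k$ at once. The tangent vector of the boundary solves
an ordinary differential equation with a smooth right-hand side in the
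space of continuous functions. Moving along the boundary amounts to
translating the initial datum of this equation, so the theorem follows
from smooth dependence on initial data. The proof uses no singular
integral operators and no evolution estimate for higher derivatives.
\end{abstract}

\section{Introduction}

When a buoyant fluid diffuses momentum much faster than heat, its inertia
may be neglected. If thermal diffusion is dropped as well, the Boussinesq
equations on $\R^2$ reduce to the transport-Stokes system
\begin{equation}\label{eq:B}\tag{$B_*$}
\left\{\begin{aligned}
 \partial_t\theta+u\cdot\nabla\theta&=0,\\
 -\Delta u+\nabla\Pi&=\theta e_2,\\
 \operatorname{div}u&=0,
\end{aligned}\right.
\end{equation}
with $e_2=(0,1)$. A plume is modeled by a \emph{patch}
$\theta(t)=\bm1_{P(t)}$, where $P(0)=P_0$ is a bounded, simply connected
domain. One asks whether $\partial P(t)$ stays as smooth as $\partial P_0$.

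For vortex patches in the Euler equations, this question was answered by
Chemin \cite{Ch} using striated regularity, and by Bertozzi and Constantin
\cite{BC} using a geometric cancellation. For the viscous Boussinesq
system it was answered in \cite{DZ,GG,CMX}. Interfaces in the
transport-Stokes system on bounded domains were studied in \cite{AMY}.

On the whole plane, Grayer \cite{Gr} proved that $C^{k+\mu}$ regularity of
$\partial P$ persists for $k\in\{0,1,2\}$. The hard case is $k=2$. It is
treated there by the method of \cite{BC}, with a level-set function, a
principal value formula for $\nabla\nabla u$, a commutator estimate and a
geometric lemma. Lazar, Xue and Yang \cite{LXY} reached all $k\ge1$ on the
torus, through striated Besov estimates that are uniform in the Prandtl
number; see \cite{MY} for three dimensions. For horizontally periodic
interfaces, Gancedo, Granero-Belinch\'on and Salguero \cite{GGS} derived
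global $C^{1+\mu}$ regularity from the flow map, and noted that higher norms
can then be controlled through the contour equation.

We prove Grayer's theorem, for every $k$, from two observations. First,
rescaling the argument of the Stokes kernel by $s$ only adds a multiple of
$\log|s|$. This splits off the singularity exactly, and turns the equation
for the tangent vector into a smooth ODE on an open subset of
$C(\Sone;\R^2)$. Second, this ODE commutes with translations of the
parameter, so its flow preserves every H\"older class.

The second observation is the ``no loss, no gain'' principle of Ebin and
Marsden \cite{EM}; see Bruveris \cite{Br} for a general form in Sobolev
spaces. The few lines of it that we need are proved below. Viewing contour
dynamics as an ODE in a H\"older space, and dividing chords by the
parameter increment, are classical \cite[Chapter 8]{MB}. An equation for
the tangent vector already appears in \cite{Gr}, where it is set aside in
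favor of the level-set method. Our construction of the solution is the
usual Lagrangian iteration (see \cite{MP} for the Euler equations and
\cite{Me,MS} for related arguments in transport-Stokes), and for $k\le1$
we argue as in \cite{Gr,GGS}. What we add is that the tangent equation is
smooth in the supremum norm, and that this settles all $k\geq 2$.

Section \ref{sec:main} states the results. Section \ref{sec:lem} proves
two lemmas about the kernel, Section \ref{sec:well} constructs the
solution, and Section \ref{sec:reg} proves the main theorem. The only
outside inputs are textbook facts about ODEs and linear transport, which
are stated where they are used.

\section{Main Results}\label{sec:main}

As in \cite{Gr}, the velocity in \eqref{eq:B} is $u=G*\theta$, where
\begin{equation}\label{eq:G}
 G(p)=\frac1{4\pi}\left(\frac{p_2\,p}{|p|^2}
 -\Big(\log|p|+\frac12\Big)e_2\right),\qquad p\in\R^2\setminus\{0\}.
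\end{equation}
This kernel is smooth and divergence-free away from the origin, and
\begin{equation}\label{eq:scale}
 G(sp)=G(p)-\frac{\log|s|}{4\pi}\,e_2
 \qquad\text{for all real } s\neq0.
\end{equation}
In particular $|\nabla G(p)|\le C|p|^{-1}$ and
$|\nabla\nabla G(p)|\le C|p|^{-2}$.

Let $\theta_0$ be bounded with compact support. For an area-preserving
homeomorphism $X$ of $\R^2$, the velocity induced by
$\theta_0\circ X^{-1}$ is
\[
 u_X(x)=\int_{\R^2}G(x-X(a))\,\theta_0(a)\,da .
\]

\begin{lemma}\label{lem:u}
The field $u_X$ is $C^1$ and divergence-free. If $\tilde X$ is another such
homeomorphism and $d=|x-\tilde x|+\sup_{\supp\theta_0}|X-\tilde X|$, then
for $\mu\in(0,1)$
\[
 |u_X(x)-u_{\tilde X}(\tilde x)|\le L\,d,\qquad
 |\nabla u_X(x)-\nabla u_{\tilde X}(\tilde x)|\le L_\mu\,d^{\mu}.
\]
Here $L$ depends only on $\|\theta_0\|_{L^1}+\|\theta_0\|_{L^\infty}$, and
$L_\mu$ only on this quantity and $\mu$.
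\end{lemma}

We consider $t\ge0$; negative times are handled in the same way. A
\emph{weak solution} of \eqref{eq:B} is a function $\theta$, bounded and
compactly supported in $\R^2\times[0,T]$ for each $T$, which solves the
transport equation with datum $\theta_0$ and velocity $u(t)=G*\theta(t)$
in the sense of distributions.

\begin{theorem}\label{thm:well}
System \eqref{eq:B} has a unique global weak solution. It equals
$\theta_0\circ X_t^{-1}$, where $X_t$ is the flow of $u$. Each $X_t$ is an
orientation-preserving $C^1$ diffeomorphism, and for $\mu\in(0,1)$ the norm
$\|\nabla X_t\|_{C^\mu}$ is bounded on bounded time intervals.
\end{theorem}

Thus $\theta_0=\bm1_{P_0}$ gives $\theta(t)=\bm1_{P(t)}$, where
$P(t)=X_t(P_0)$ is again a bounded, simply connected domain. If $z_0$ maps
$\Sone=\R/2\pi\mathbb Z$ onto $\partial P_0$, then
\[
 z(\alpha,t)=X_t(z_0(\alpha))
\]
parametrizes $\partial P(t)$. We call a parametrization \emph{regular} if
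it is $C^1$ and injective and its derivative never vanishes.

As usual, $\partial P\in C^{k+\mu}$ means that $\partial P$ has a
parametrization in $C^{k+\mu}(\Sone)$, which for $k\ge1$ is understood to be
regular. In \cite{Gr} this nondegeneracy enters through the requirement
that $\partial P_0$ be the zero set of a $C^{k+\mu}$ function whose
gradient does not vanish there. We need it only for $k\ge2$.

\begin{theorem}\label{thm:reg}
Let $k\ge0$ be an integer and $\mu\in(0,1)$. If
$\partial P_0\in C^{k+\mu}$, then $\partial P(t)\in C^{k+\mu}$ for all time.
More precisely, let $z_0\in C^{k+\mu}$ parametrize $\partial P_0$, and let
$z_0$ be regular if $k\ge2$. Then
\[
 \sup_{0\le t\le T}\|z(\cdot,t)\|_{C^{k+\mu}}<\infty
 \qquad\text{for every }T,
\]
and $z(\cdot,t)$ is regular whenever $z_0$ is.
\end{theorem}

The cases $k\in\{0,1,2\}$ are the main theorem of \cite{Gr}. To describe
the ODE behind the proof, let $E=C(\Sone;\R^2)$ with the supremum norm,
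and let $\Sigma=\Sone\times[-\pi,\pi]$. For $w\in E$ and
$(\alpha,s)\in\Sigma$, put
\[
 Mw(\alpha,s)=\int_0^1w(\alpha+rs)\,dr .
\]
On the set $U=\{w\in E: Mw\text{ vanishes nowhere on }\Sigma\}$, define
\begin{equation}\label{eq:F}
 F(w)(\alpha)=\int_{-\pi}^{\pi}
 \left(G\big(Mw(\alpha,s)\big)-\frac{\log|s|}{4\pi}\,e_2\right)
 \det\big(w(\alpha+s),w(\alpha)\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:F}
\textup{(a)} The set $U$ is open in $E$, and $F:U\to E$ is $C^\infty$.

\textup{(b)} Let $z$ be a regular, counterclockwise parametrization of the
boundary of a bounded domain $P$, and let $u=G*\bm1_P$. Then $z'\in U$ and
$(\nabla u\circ z)\,z'=F(z')$.
\end{lemma}

\section{Proof of Lemmas \ref{lem:u} and \ref{lem:F}}\label{sec:lem}

For $0<\epsilon\le1$, let $G_\epsilon$ be the smooth kernel obtained by
replacing $|p|$ with $(|p|^2+\epsilon^2)^{1/2}$ in \eqref{eq:G}. As
$\epsilon\to0$, we have $G_\epsilon\to G$ and
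$\nabla G_\epsilon\to\nabla G$ away from the origin, with the uniform bounds
\begin{equation}\label{eq:dom}
 |G_\epsilon(p)|\le C\big(1+\big|\log|p|\big|\big),\qquad
 |\nabla G_\epsilon(p)|\le C|p|^{-1}.
\end{equation}
Hence the pointwise gradient of $G$ is also its distributional gradient.

\begin{proof}[Proof of Lemma \ref{lem:u}]
Let $p,q\neq0$ and $m=\min(|p|,|q|)$. A circular arc and a radial segment
join $p$ to $q$ within $\{|x|\ge m\}$, with total length at most $3|p-q|$.
Therefore
\[
 |G(p)-G(q)|\le \frac{C|p-q|}{m},\quad
 |\nabla G(p)-\nabla G(q)|
 \le C\min\Big(\frac{|p-q|}{m^2},\frac1m\Big)
 \le \frac{C|p-q|^\mu}{m^{1+\mu}} .
\]
Take $p=x-X(a)$ and $q=\tilde x-\tilde X(a)$ with $a\in\supp\theta_0$, so
that $|p-q|\le d$, and integrate against $|\theta_0(a)|\,da$. Both
estimates follow, because $m^{-r}\le|p|^{-r}+|q|^{-r}$ and, by preservation
of area,
\[
 \int_{\R^2}\frac{|\theta_0(a)|}{|x-X(a)|^{r}}\,da
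 \le\frac{2\pi}{2-r}\|\theta_0\|_{L^\infty}+\|\theta_0\|_{L^1},
 \qquad 1\le r<2 .
\]
In particular, the distributional gradient
$\nabla u_X=\nabla G*(\theta_0\circ X^{-1})$ is continuous. It is
trace-free because $\nabla G$ is.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:F}]
(a) The map $M:E\to C(\Sigma;\R^2)$ is bounded and linear. Since $\Sigma$
is compact, the set $V$ of nowhere vanishing $f\in C(\Sigma;\R^2)$ is open,
and so is $U=M^{-1}(V)$.

If $f\in V$ and $\|h\|_\infty\le\frac12\min|f|$, the values of $f+h$ lie in
a fixed closed annulus on which $G$ is smooth. For every $j\ge0$, Taylor's
formula gives
\[
 \|\nabla^jG(f+h)-\nabla^jG(f)-\nabla^{j+1}G(f)h\|_\infty
 \le C_{j,f}\|h\|_\infty^2 .
\]
Thus $f\mapsto G\circ f$ is $C^\infty$ from $V$ to $C(\Sigma;\R^2)$. The
other operations in \eqref{eq:F} are bounded linear or bilinear maps
between spaces of continuous functions. They are the maps sending $w$ to
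$w(\alpha+s)$ and $w(\alpha)$, pointwise products, and integration against
$ds$ and $\log|s|\,ds$. Hence $F$ is $C^\infty$.

(b) We have $Mz'(\alpha,0)=z'(\alpha)$ and
\begin{equation}\label{eq:chord}
 z(\alpha+s)-z(\alpha)=s\,Mz'(\alpha,s),
\end{equation}
so $z'\in U$ because $z$ is regular. For $x,\xi\in\R^2$, the divergence
theorem gives
\[
 \int_P(\xi\cdot\nabla G_\epsilon)(x-y)\,dy
 =\int_{-\pi}^{\pi}G_\epsilon\big(x-z(\alpha+s)\big)
 \det\big(z'(\alpha+s),\xi\big)\,ds .
\]
Take $x=z(\alpha)$ and $\xi=z'(\alpha)$, and let $\epsilon\to0$. Dominated
convergence applies on both sides, by \eqref{eq:dom} and \eqref{eq:chord}.
The left side tends to $\nabla u(z(\alpha))z'(\alpha)$. On the right the
kernel tends to $G(-s\,Mz'(\alpha,s))$, so by \eqref{eq:scale} the limit is
$F(z')(\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{thm:well}}\label{sec:well}

Fix $T$. We use the method of characteristics in the following standard
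form \cite[Section 8.1]{AGS}, \cite[Chapter V]{Ha}. Let $v$ be a
measurable, locally bounded, divergence-free field on $\R^2\times[0,T]$
which is Lipschitz in $x$, uniformly in $t$. Then its flow $X_t$ consists
of area-preserving homeomorphisms, and $\theta_0\circ X_t^{-1}$ is the only
bounded, compactly supported weak solution of
$\partial_t\theta+v\cdot\nabla\theta=0$ with datum $\theta_0$. If $v$ and
$\nabla v$ are continuous, then each $X_t$ is a $C^1$ diffeomorphism with
Jacobian $1$, the gradient $\nabla X_t(a)$ is continuous in $(a,t)$, and
\begin{equation}\label{eq:var}
 \partial_t\nabla X_t=\nabla v(X_t,t)\,\nabla X_t .
\end{equation}

\emph{Existence.} Let $X^0_t$ be the identity, and let $X^{n+1}_t$ be the
flow of $u^n(t)=u_{X^n_t}$. By Lemma \ref{lem:u}, each $u^n$ is continuous,
divergence-free and $L$-Lipschitz in $x$. Fix any ball
$B\supset\supp\theta_0$ and put $\delta_n(t)=\sup_B|X^{n+1}_t-X^n_t|$. For
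$n\ge1$, Lemma \ref{lem:u} and Gr\"onwall's inequality give
\[
 \delta_n(t)\le L\int_0^t(\delta_n+\delta_{n-1})\,ds,
 \qquad\text{hence}\qquad
 \delta_n(t)\le Le^{LT}\int_0^t\delta_{n-1}\,ds .
\]
So $\delta_n\le(Le^{LT}T)^n\sup\delta_0/n!$ on $[0,T]$, and $X^n$ converges
locally uniformly to some $X$. Since $|u^{n+1}-u^n|\le L\delta_n$, the
fields $u^n$ converge uniformly to a continuous, divergence-free,
$L$-Lipschitz field $u$, whose flow is $X$. Thus $X_t$ is an
area-preserving homeomorphism, and Lemma \ref{lem:u} gives
$u(t)=\lim u_{X^n_t}=u_{X_t}$. Therefore $\theta_0\circ X_t^{-1}$ is a weak
solution.

\emph{Uniqueness.} Let $\tilde\theta$ be any weak solution. By Lemma
\ref{lem:u}, with $\tilde\theta(t)$ in place of $\theta_0$ and both maps
the identity, its velocity is divergence-free and uniformly Lipschitz in
$x$. If $\tilde X_t$ is the flow of this velocity, then
$\tilde\theta(t)=\theta_0\circ\tilde X_t^{-1}$ and the velocity is
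$u_{\tilde X_t}$. So $\delta(t)=\sup_{\supp\theta_0}|X_t-\tilde X_t|$
satisfies $\delta(t)\le2L\int_0^t\delta\,ds$. Hence $\delta=0$ and
$\tilde\theta=\theta$.

\emph{Regularity of the flow.} By Lemma \ref{lem:u}, $\nabla u$ is
continuous in $(x,t)$ and $|\nabla u|\le L$. So \eqref{eq:var} holds with
$v=u$, and $|\nabla X_t|\le e^{Lt}$. For
$h(t)=|\nabla X_t(a)-\nabla X_t(b)|$ we obtain
\[
 h(t)\le\int_0^t\Big(Lh(s)+L_\mu e^{(1+\mu)Ls}|a-b|^\mu\Big)\,ds ,
\]
and Gr\"onwall's inequality bounds $\|\nabla X_t\|_{C^\mu}$ on $[0,T]$.
\qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

By Theorem \ref{thm:well}, composition with $X_t$ preserves $C^\mu$ and
$C^{1+\mu}$, with bounds on $[0,T]$. It also preserves the regularity and
orientation of a parametrization. This proves the cases $k=0,1$.

Now let $k\ge2$, and orient $z_0$ counterclockwise. We use the theorem on
smooth dependence for ODEs \cite[Chapter IV, \S\S1--2]{La}: \emph{if $F$ is
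a $C^\infty$ vector field on an open subset $U$ of a Banach space, then
solutions of $\dot w=F(w)$ are unique, and the maximal flow
$(t,w)\mapsto\Phi_t(w)$ is a $C^\infty$ map on an open set
$\mathcal D\subset\R\times U$.} By Lemma \ref{lem:F}(a), this applies to
the field \eqref{eq:F}.

Let $w_0=z_0'$ and
$w(\alpha,t)=\partial_\alpha z(\alpha,t)=\nabla X_t(z_0(\alpha))w_0(\alpha)$.
By \eqref{eq:var}, $\partial_tw=\nabla u(z,t)\,w$. The right side is
continuous in $(\alpha,t)$, so $t\mapsto w(\cdot,t)$ is a $C^1$ curve in
$E$. Since $z(\cdot,t)$ is regular, Lemma \ref{lem:F}(b) shows that this
curve lies in $U$ and solves $\dot w=F(w)$ for all $t\ge0$.

The same reasoning applies to each shifted parametrization
$z_0(\cdot+\beta)$. Writing $\gamma(\beta)=w_0(\cdot+\beta)\in E$, we
conclude that $(t,\gamma(\beta))\in\mathcal D$ and
$w(\cdot+\beta,t)=\Phi_t(\gamma(\beta))$ for all $t\ge0$ and all $\beta$.
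Evaluating at $\alpha=0$ gives
\begin{equation}\label{eq:key}
 w(\beta,t)=\big[\Phi_t(\gamma(\beta))\big](0).
\end{equation}

The curve $\gamma:\Sone\to E$ is as regular as $w_0$. Indeed, the
derivatives of $w_0$ up to order $k-1$ are uniformly continuous, so their
defining difference quotients converge uniformly, and
$\gamma^{(j)}(\beta)=w_0^{(j)}(\cdot+\beta)$ for $j\le k-1$. Each of these
is $\mu$-H\"older in $\beta$ with values in $E$. So \eqref{eq:key} expresses
$w(\cdot,t)$ as a $C^{k-1+\mu}$ curve followed by a $C^\infty$ map, and
$w(\cdot,t)\in C^{k-1+\mu}$.

For the uniform bound, the chain rule writes the derivatives of
$w(\cdot,t)$ of order at most $k-1$ as finite sums of terms
\[
 \Big[D^j\Phi_t(\gamma)\big(\gamma^{(m_1)},\dots,\gamma^{(m_j)}\big)\Big](0),
 \qquad m_1+\dots+m_j\le k-1 .
\]
Each $D^j\Phi$ is locally Lipschitz on $\mathcal D$, hence bounded and
Lipschitz on the compact set $[0,T]\times\gamma(\Sone)$. Every such term is
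therefore bounded in $C^\mu(\Sone)$, uniformly for $t\in[0,T]$. Since
$w=\partial_\alpha z$, and $z$ is continuous on $\Sone\times[0,T]$, the
theorem follows. \qed

\begin{rem}
We have $|w(\alpha,t)|\ge e^{-Lt}|w_0(\alpha)|$, so for $k\ge2$ the
curvature of $\partial P(t)$ is bounded on bounded time intervals. The
argument gives no explicit growth rate for it. Exponential rates are stated
in \cite{Gr} as intermediate estimates, but are not part of the theorem.
\end{rem}

\begin{rem}
For regular $z_0$, the argument through \eqref{eq:key} works unchanged for
all $k\ge1$ and for the endpoint classes $C^k$ and $C^{k,1}$, so these
persist as well. For vortex patches the kernel is homogeneous of degree
$-1$, and a factor $1/s$ appears where we had $\log|s|$. Integration in $s$
is then no longer bounded on continuous functions, and $C^2$ regularity
can indeed be lost \cite{KL}.
\end{rem}

\end{document}
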